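\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{X}{X}[section]
\newtheorem{lemma}[X]{Lemma}
\newtheorem{proposition}[X]{Proposition}
\newtheorem{theorem}[X]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[X]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\ep}{\varepsilon}

\title{A short disproof of Hooley's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G(x;q)$ be the variance of the primes $p\le x$, weighted by $\log p$, among the reduced residue classes modulo $q$. Fiorilli and Martin disproved Hooley's conjectured bound $G(x;q)\ll x\log q$, and showed that $G(x;q)$ can reach $(\frac14-\ep)x(\log q+\log\log\log x)^2$. We give a short proof of their theorem, with the same constant and the same ranges, from textbook facts about Dirichlet $L$-functions. The main term is read off from the explicit formula just to the right of $x=1$, where there are no primes.
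\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $x>q\ge3$. Two standard measures of the irregularity of the primes modulo $q$ are
\[
G(x;q):=\sum_{\substack{a\bmod q\\(a,q)=1}}\Big|\sum_{\substack{p\le x\\p\equiv a\bmod q}}\log p-\frac x{\phi(q)}\Big|^2
\]
and
\[
V_\Lambda(x;q):=\sum_{\substack{a\bmod q\\(a,q)=1}}\Big|\sum_{\substack{n\le x\\n\equiv a\bmod q}}\Lambda(n)-\frac1{\phi(q)}\sum_{\substack{n\le x\\(n,q)=1}}\Lambda(n)\Big|^2.
\]
We treat them together by writing $W(x;q):=\min\{G(x;q),V_\Lambda(x;q)\}$. We also write $\log_2$ and $\log_3$ for the iterated logarithms.

A conjecture of Hooley~\cite[p.~217]{Ho} asserts that
\begin{equation}\label{hooley}
G(x;q)\ll x\log q
\end{equation}
whenever $q$ and $x$ both tend to infinity. Fiorilli~\cite{Fi} predicted a change of behaviour near $q=\log_2x$, and Fiorilli and Martin~\cite{FM} then refuted~\eqref{hooley}. Omega results for smoothly weighted variances were obtained by de la Bret\`eche and Fiorilli~\cite{BF} and by Hayani~\cite{Ha}. Our purpose is to give a simpler proof of the main result of~\cite{FM}, whose qualitative form is the following.

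\begin{theorem}[Fiorilli--Martin]\label{main}
One can find integers $q_j\to\infty$ and real numbers $x_j>q_j$ such that $W(x_j;q_j)/(x_j\log q_j)\to\infty$.
\end{theorem}

The quantitative form~\cite[Theorem~1.2]{FM} prescribes the size of $q$ in terms of $x$ by means of a function $h\colon\mathbb R_{\ge0}\to\mathbb R_{\ge0}$. Call $h$ \emph{admissible} if it increases to infinity and satisfies $h(e^{y^A})\ll_{A,h}h(e^y)$ for each $A>1$. For instance, an increasing function equal to a positive multiple of $\log_2x$ for large $x$ is admissible.

\begin{theorem}[Fiorilli--Martin]\label{precise}
Let $h$ be admissible and let $0<\ep<\frac14$. Suppose that one of the hypotheses below holds for all large $x$. Then to each $q$ in a set of positive density one can attach a number $x_q$, with $q\asymp_{h,\ep}h(x_q)$, that satisfies the corresponding conclusion.
\begin{enumerate}
\item[(a)] If $\ep\log_2x/\log_3x\le h(x)\le\log_2x$, then
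\[
W(x_q;q)\gg_\ep x_q\log q\cdot\frac{\log_2x_q}q.
\]
\item[(b)] If $h(x)\le\ep\log_2x/\log_3x$, then
\[
W(x_q;q)\ge\big(\tfrac14-\ep\big)x_q(\log q+\log_3x_q)^2.
\]
\item[(c)] If $h(x)\le\ep\log_2x$, then $W(x_q;q)\ge(8\ep)^{-1}x_q\log q$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part~(c) makes explicit the assertion in~\cite{FM} that~\eqref{hooley} fails in every range lying below a small multiple of $\log_2x$. The set of moduli consists of all large multiples of one fixed integer, which is $1$ under the generalized Riemann hypothesis (GRH). We do not treat the supplementary theorems of~\cite{FM} on fixed moduli and on averages over~$q$.
\end{remark}

We now outline the argument and its sources. The overall plan is that of Littlewood~\cite{Li}, as adapted in~\cite{FM}. If GRH fails, one exceptional character makes $W(x;q)$ large for all multiples $q$ of its conductor. If GRH holds, one uses Dirichlet's approximation theorem to align the low zeros, and averages over a short interval. From~\cite{FM} we also take the idea of aligning only a subfamily of characters of large conductor. The simplification lies in how the two cases are carried out.

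When GRH fails, both~\cite{FM} and~\cite{Ha} locate large values of $\psi(x,\chi)$ with an oscillation theorem of Kaczorowski and Pintz, and need an additional argument for real zeros. However, Theorem~\ref{precise} requires no information about signs, and it only asks for $\log_2x$ up to a constant factor. For this a few lines with the three circles theorem are enough (Lemma~\ref{circles}). The device is borrowed from the classical proof of Ostrowski's overconvergence theorem~\cite[\S7.4]{Ti}.

When GRH holds, most of the work in~\cite{FM} goes into evaluating the aligned sum over zeros (Lemmas~3.1--3.6 there). Conjugate zeros are paired, and the resulting trigonometric sums are computed from the Riemann--von Mangoldt formula. This calls for bounds on the order of vanishing at $s=\frac12$ and for statistics of conductors. We bypass the computation. Since $\psi(u,\chi)=0$ for $1<u<2$, the explicit formula for a primitive character of conductor $q_\chi$ already says that
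\[
\sum_\rho\frac{u^\rho}\rho=\frac12\log\frac{q_\chi^2}{u-1}+O(\log_2q_\chi)\qquad(1<u<2),
\]
and aligning the zeros reproduces this value at large $x$. The factor $\frac12$ here, once squared, is the constant $\frac14$ in Theorem~\ref{precise}. Zeros at $s=\frac12$ play no special role, and only an upper bound for the number of zeros is used.

Transporting the behaviour near $x=1$ to infinity by almost periodicity is a known technique for a fixed modulus. Kaczorowski~\cite{Ka} applied it to prime number races; see also~\cite[\S4.1]{FK}. The closest precedent in the present setting is~\cite[\S4]{Ha}, where Weil's formula is used to evaluate the aligned sum for a fixed smooth weight, giving lower bounds of order up to $x(\log q)^2$ for the smoothed variance. By keeping both the conductor and the singularity at $u=1$, we obtain the full result for $G$ and $V_\Lambda$ themselves.

Section~\ref{off} disposes of the case where GRH is false. Section~\ref{on} treats the other case and combines the two in Theorem~\ref{technical}, from which Theorems~\ref{main} and~\ref{precise} are deduced.

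\section{The variance and GRH}\label{off}

In this section we reduce the problem to the case where GRH holds. As usual,
\[
\psi(x,\chi):=\sum_{n\le x}\chi(n)\Lambda(n),\qquad\theta(x,\chi):=\sum_{p\le x}\chi(p)\log p.
\]
Chebyshev's bound gives $\psi(x,\chi)\ll x$, and partial summation gives
\begin{equation}\label{mellin}
-\frac{L'}L(s,\chi)=s\int_0^\infty\psi(e^t,\chi)e^{-st}\,dt\qquad(\Re s>1).
\end{equation}
The statement GRH$(\chi)$ means that all zeros of $L(s,\chi)$ in $0<\Re s<1$ have real part $\frac12$. From now on GRH means GRH$(\chi)$ for all nonprincipal $\chi$.

Let $\mathcal X_q$ be the set of primitive characters that induce the nonprincipal characters modulo~$q$, and let $q_\chi$ be the conductor of $\chi$. For a nonempty set $\F\subset\mathcal X_q$, put
\[
S_\F(x):=\frac1{\#\F}\sum_{\chi\in\F}\frac{|\psi(x,\chi)|}{\sqrt x}.
\]
Our task will always be to make this average large.

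\begin{lemma}\label{parseval}
If $x>q\ge3$ and $\F\subset\mathcal X_q$ is nonempty, then
\[
\Big(\frac{W(x;q)}x\Big)^{1/2}\ge\Big(\frac{\#\F}{\phi(q)}\Big)^{1/2}\big(S_\F(x)-O(1)\big).
\]
\end{lemma}

\begin{proof}
Let $\chi_0$ be the principal character modulo $q$. By orthogonality,
\[
\phi(q)V_\Lambda(x;q)=\sum_{\chi\in\mathcal X_q}|\psi(x,\chi\chi_0)|^2,\qquad
\phi(q)G(x;q)\ge\sum_{\chi\in\mathcal X_q}|\theta(x,\chi\chi_0)|^2.
\]
Both $\psi(x,\chi\chi_0)$ and $\theta(x,\chi\chi_0)$ differ from $\psi(x,\chi)$ by at most $\log q+\sum_{p^j\le x,\,j\ge2}\log p\ll\sqrt x$. Keep only the terms with $\chi\in\F$ and apply the Cauchy--Schwarz inequality.
\end{proof}

Next we show that a zero off the critical line produces a large value in every long enough interval.

\begin{lemma}\label{circles}
Fix a nonprincipal character $\chi$, a zero $\rho=\beta+i\gamma$ of $L(s,\chi)$, and a number $\sigma$ with $\frac12<\sigma<\beta$. For every large $Y$ there is a $t\in[Y,Y^2]$ with $|\psi(e^t,\chi)|>e^{\sigma t}$.
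\end{lemma}

\begin{proof}
Suppose that this fails along a sequence $Y\to\infty$. Consider the entire function
\[
E_Y(s):=L'(s,\chi)+sL(s,\chi)\int_0^{Y^2}\psi(e^t,\chi)e^{-st}\,dt,
\]
and let $M(r)$ be its maximum modulus on the circle $|s-3-i\gamma|=r$. On the circle of radius $1$ we have $\Re s\ge2$, so~\eqref{mellin} gives $M(1)\ll\int_{Y^2}^\infty e^{-t}\,dt=e^{-Y^2}$. On the circle of radius $3-\sigma$ we have $\Re s\ge\sigma$, so our supposition gives $M(3-\sigma)\ll e^Y+Y^2\ll e^Y$.

Fix $r\in(3-\beta,3-\sigma)$. By Hadamard's three circles theorem~\cite[\S5.3]{Ti}, there is an $a\in(0,1)$, independent of $Y$, such that
\[
M(r)\le M(1)^aM(3-\sigma)^{1-a}\ll e^{-aY^2+Y}\to0.
\]
Since $\rho$ lies inside the circle of radius $r$, Cauchy's estimates give $E_Y^{(j)}(\rho)\to0$ for each $j\ge0$. But if $\rho$ has multiplicity $m$, then $E_Y^{(m-1)}(\rho)=L^{(m)}(\rho,\chi)$ is a nonzero constant.
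\end{proof}

\begin{proposition}\label{false}
If GRH is false, then there are an integer $d\ge3$ and a number $\eta>0$ with the following property. For every large multiple $q$ of $d$ and every $\ell\ge\log q$, some $x$ with $\ell\le\log_2x\le2\ell$ satisfies $W(x;q)\ge x^{1+\eta}$.
\end{proposition}

\begin{proof}
By the functional equation, there is a primitive nonprincipal $\chi$ for which $L(s,\chi)$ has a zero of real part greater than $\frac12+\eta$, for some $\eta>0$. Put $d=q_\chi$. Lemma~\ref{circles} with $Y=e^\ell$ gives an $x$ in the stated range with $|\psi(x,\chi)|>x^{1/2+\eta}$. As $q\le e^\ell\le\log x$, Lemma~\ref{parseval} with $\F=\{\chi\}$ gives $W(x;q)\gg x^{1+2\eta}/\log x$.
\end{proof}

\section{The explicit formula and Dirichlet's approximation theorem}\label{on}

We turn to characters that satisfy the Riemann hypothesis. Let $q\ge3$ and $\chi\in\mathcal X_q$, assume GRH$(\chi)$, and let $\rho=\frac12+i\gamma$ run over the nontrivial zeros of $L(s,\chi)$, with multiplicity. Implied constants are absolute unless indicated otherwise. We need three standard facts.

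The first is the explicit formula~\cite[Theorem~12.10]{MV}. If $x>1$ is not a prime power, then
\begin{multline}\label{explicit}
\psi(x,\chi)=-\sum_\rho\frac{x^\rho}\rho+\log q_\chi-\frac12\log(x-1)\\
-\frac{\chi(-1)}2\log(x+1)+\frac{L'}L(1,\overline\chi)-\log2\pi-C_0,
\end{multline}
where $C_0$ is Euler's constant. The symmetric partial sums converge boundedly on compact subsets of $(1,\infty)$, so we may integrate term by term.

The second is that $O(\log(q(|t|+2)))$ zeros satisfy $t\le\gamma\le t+1$ \cite[Theorem~10.17]{MV}. Hence, for $T\ge2$,
\begin{equation}\label{count}
\sum_{|\gamma|\le T}1\ll T\log(qT),\qquad
\sum_\rho\frac1{|\rho|^2}\ll\log q,\qquad
\sum_{|\gamma|>T}\frac1{|\rho|^2}\ll\frac{\log(qT)}T.
\end{equation}

The third is the bound $\psi(x,\chi)\ll\sqrt x\log^2(qx)$; see~\cite[Theorem~13.7]{MV}, whose proof of this bound uses only GRH$(\chi)$. It allows us to take $s=1$ in~\eqref{mellin}. Using it for $e^t>(\log q)^4$, and Chebyshev's bound for smaller $t$, we recover Littlewood's estimate
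\begin{equation}\label{atone}
\Big|\frac{L'}L(1,\overline\chi)\Big|=\Big|\frac{L'}L(1,\chi)\Big|\ll\log_2q.
\end{equation}

The following lemma is the heart of the proof. For $T\ge3$ we write
\[
\delta:=\frac{\log T}T,\qquad R:=\log_2(qT)+\frac{\log(qT)}{\log T},
\]
and we note that $1+2\delta<2$.

\begin{lemma}\label{return}
Let $\chi\in\mathcal X_q$ satisfy GRH$(\chi)$, and let $T\ge3$. Suppose that $y\ge q$, and that $|y^{i\gamma}-1|\le2\pi/T$ for all zeros with $|\gamma|\le T$. Then
\begin{equation}\label{average}
\frac1\delta\int_{1+\delta}^{1+2\delta}\frac{\psi(yu,\chi)}{\sqrt y}\,du=-\frac12\log(q_\chi^2T)+O(R).
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
c_\rho:=\frac1\delta\int_{1+\delta}^{1+2\delta}\frac{u^\rho}\rho\,du
=\frac{(1+2\delta)^{\rho+1}-(1+\delta)^{\rho+1}}{\delta\rho(\rho+1)}\ll\frac1{\delta|\rho|^2}.
\]
We average~\eqref{explicit} over $u\in[1+\delta,1+2\delta]$ twice, using~\eqref{atone} each time. First take $x=u$. Then $\psi(u,\chi)=0$ and $-\log(u-1)=\log T+O(\log_2T)$, so
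\[
\sum_\rho c_\rho=\frac12\log(q_\chi^2T)+O(\log_2(qT)).
\]
Next take $x=yu$. The terms after the sum over zeros are $O(\log y)$, so the left side of~\eqref{average} equals $-\sum_\rho c_\rho y^{i\gamma}+O(1)$. Finally, by~\eqref{count},
\[
\sum_\rho c_\rho(y^{i\gamma}-1)\ll\frac1{\delta T}\sum_{|\gamma|\le T}\frac1{|\rho|^2}+\frac1\delta\sum_{|\gamma|>T}\frac1{|\rho|^2}\ll\frac{\log(qT)}{\log T}.\qedhere
\]
\end{proof}

To find one $y$ that serves many characters we use Dirichlet's theorem~\cite[Lemma~15.10]{MV}: given real numbers $\alpha_1,\dots,\alpha_K$ and a positive integer $T$, there is an integer $1\le n\le T^K$ such that each $n\alpha_j$ is within $1/T$ of an integer.

\begin{proposition}\label{true}
Let $\F\subset\mathcal X_q$ consist of $k\ge1$ characters, each satisfying GRH$(\chi)$ and $q_\chi\ge r\ge1$. For every integer $T\ge3$ and every $\ell\ge\log q$, there is an $x$ such that
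\[
\ell\le\log_2x\le\ell+O\big(kT(\log T)^2\log q\big)\qquad\text{and}\qquad S_\F(x)\ge\frac12\log(r^2T)-O(R).
\]
\end{proposition}

\begin{proof}
The $k$ functions $L(s,\chi)$ have altogether $K\ll kT\log(qT)$ zeros with $|\gamma|\le T$. Apply Dirichlet's theorem to the numbers $e^\ell\gamma/2\pi$. We obtain $1\le n\le T^K$ such that $y=\exp(ne^\ell)$ satisfies the hypotheses of Lemma~\ref{return} for every $\chi\in\F$. By that lemma and the triangle inequality, the mean of $\sqrt u\,S_\F(yu)$ over $[1+\delta,1+2\delta]$ is at least $\frac12\log(r^2T)-O(R)$. Choose a $u$ at which this function is at least its mean, and put $x=yu$. Dividing by $\sqrt u=1+O(\delta)$ costs $O(\delta\log(qT))=O(R)$. Moreover $\ell\le\log_2x\le\ell+K\log T+1$.
\end{proof}

\begin{remark}
Theorem~\ref{main} follows already, from one character and without Lemma~\ref{circles}. Let $\chi$ be the nonprincipal character modulo $4$. If $\psi(x,\chi)/\sqrt x$ were bounded, then~\eqref{mellin} would imply GRH$(\chi)$, and Proposition~\ref{true} with $q=4$ and $T\to\infty$ would give a contradiction. So by Lemma~\ref{parseval}, $W(x;4j)/x$ is unbounded in $x$ for each $j\ge1$.
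\end{remark}

Choosing $k$ and $T$ now gives a single unconditional statement that covers all the ranges.

\begin{theorem}\label{technical}
There is an integer $d\ge1$, equal to $1$ under GRH, with the following property. Let $0<\ep<\frac14$, let $q$ be a multiple of $d$ that is large enough in terms of $\ep$, and let $\ell\ge\log q$. Then there is an $x$ with $\ell\le\log_2x\ll_\ep\ell$ and
\[
W(x;q)\ge\big(\tfrac14-\ep\big)\lambda\,x\log^2(q\ell),\qquad\text{where }\lambda:=\min\Big\{1,\frac\ell{\phi(q)\log q}\Big\}.
\]
\end{theorem}

\begin{proof}
If GRH is false, this follows from Proposition~\ref{false}, since $\log(q\ell)\le2\ell\le2\log_2x$. Assume GRH. It is enough to obtain the constant $\frac14-O(\ep)$ for all small $\ep$.

Let $\tau$ be the divisor function. At most $\tau(q)q^{1-\ep}=o(\phi(q))$ characters modulo $q$ have conductor at most $r:=q^{1-\ep}$. We may therefore choose $\F\subset\mathcal X_q$ consisting of
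\[
k:=\lceil(1-\ep)\lambda\phi(q)\rceil
\]
characters of conductor greater than $r$. Put
\[
B:=\frac{2\ell}{k\log q},\qquad T:=\lceil e^{1/\ep}B^{1-\ep}\rceil,
\]
and take $x$ from Proposition~\ref{true}. Since $k\le\ell/\log q+1$, we have $B\ge1$. Hence $T(\log T)^2\ll_\ep B$, and so $\ell\le\log_2x\ll_\ep\ell$.

As $\log T\ge1/\ep$ and $q$ is large, we have $R\le2\ep\log(qT)$. As $k\le q$, we also have
\[
q^2T\ge(q^2B)^{1-\ep}\ge(q\ell/\log q)^{1-\ep}\ge(q\ell)^{1-2\ep}.
\]
Thus $S_\F(x)\ge(\frac12-O(\ep))\log(q^2T)\ge(\frac12-O(\ep))\log(q\ell)$. Lemma~\ref{parseval} completes the proof, because $k/\phi(q)\ge(1-\ep)\lambda$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{precise}]
Write $g(v):=h(\exp(e^v))$, so that admissibility gives $g(Av)\ll_{A,h}g(v)$. Let $q$ be a large multiple of $d$, and let $\ell$ be the least positive integer with $g(\ell)\ge q$. Then $\ell$ is large, and in all three cases $q\le g(\ell)\le\ell$. Take $x_q$ from Theorem~\ref{technical}, applied with $\ep/2$ in place of $\ep$. Since $\ell\le\log_2x_q\ll_\ep\ell-1$, we have
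\[
q\le g(\ell)\le h(x_q)\ll_{h,\ep}g(\ell-1)<q,
\]
that is, $q\asymp_{h,\ep}h(x_q)$.

In case~(a), $q>g(\ell-1)\gg_\ep\ell/\log\ell$, whence $\ell\ll_\ep q\log q$. Therefore $\lambda\gg_\ep\ell/(q\log q)\gg_\ep\log_2x_q/(q\log q)$, which gives the claim.

In case~(b), $q\le\ell/\log\ell\le\ell/\log q$, so $\lambda=1$. The claim follows since $\log\ell=\log_3x_q+O_\ep(1)$.

In case~(c), $\ell\ge q/\ep$, so $\lambda\ge1/(\ep\log q)$ for large $q$. The claim follows since $\frac14-\frac\ep2>\frac18$.

This proves Theorem~\ref{precise}. Theorem~\ref{main} follows on letting $\ep\to0$ in case~(c).
\end{proof}

\end{document}
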